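# Compactness for nonlinear transport equations by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Belgacem and Jabin proved that vanishing viscosity approximations of $\partial_t n+\operatorname{div}(a f(n))=0$ are strongly compact when $a\in W^{1,p}$, $p>1$. We give a short proof of this theorem and of its quantitative form. If oscillations are measured with the kernel of $(1-s^2\Delta)^{-1}$, the commutator can be computed exactly by integration by parts. Plancherel's identity and Hölder's inequality then suffice. The proof uses no singular integrals, maximal functions or Littlewood–Paley theory, and it needs no compactness of the velocity fields.

## 1. Results

Let $f\in W^{1,\infty}(\mathbb R)$, $1<p<\infty$ and $p'=p/(p-1)$. For $0<\varepsilon\le1$, let $n_\varepsilon$ solve
$$
\partial_t n_\varepsilon+\operatorname{div}\big(a_\varepsilon f(n_\varepsilon)\big)=\varepsilon^2\Delta n_\varepsilon\quad\text{in }(0,T)\times\mathbb R^N,\qquad n_\varepsilon(0)=n^0_\varepsilon. \tag{1}
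$$
The hypotheses are those of [BJ1].

- **(H1)** $a_\varepsilon$ is bounded in $L^\infty(0,T;W^{1,p}(\mathbb R^N))$, and $\operatorname{div}a_\varepsilon$ is bounded in $L^\infty$.
- **(H2)** $\operatorname{div}a_\varepsilon=d_\varepsilon+r_\varepsilon$, where $(d_\varepsilon)$ is relatively compact in $L^1((0,T)\times\mathbb R^N)$ and $|r_\varepsilon(t,x)-r_\varepsilon(t,y)|\le C|n_\varepsilon(t,x)-n_\varepsilon(t,y)|$.
- **(H3)** $(n^0_\varepsilon)$ is bounded in $L^\infty$ and relatively compact in $L^1(\mathbb R^N)$.

The space in which $d_\varepsilon$ is compact is not named in [BJ1], whose proof uses $L^1$. Section 5.2 shows that $L^1_{\rm loc}$ is enough.

**Theorem A.** *Under (H1)–(H3), $(n_\varepsilon)$ is relatively compact in $L^1_{\rm loc}([0,T]\times\mathbb R^N)$.*

This is the main theorem of [BJ1] (Theorem 1.1), without its assumption that $(a_\varepsilon)$ is compact in $L^p$. For the quantitative form, put
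$$
[g]_h=\iint_{|x-y|\le1}\frac{|g(x)-g(y)|}{(|x-y|+h)^N}\,dx\,dy .
$$

**Theorem B.** *Under (H1)–(H3), for $t\le T$ and $0<h\le1/2$,*
$$
[n_\varepsilon(t)]_h\le e^{Ct}\Big([n_\varepsilon^0]_h+C\int_0^t[d_\varepsilon(\tau)]_h\,d\tau+C|\log h|^{1/p}\Big). \tag{2}
$$

Throughout, $C$ depends only on $N,p,T,f$ and the uniform bounds in the hypotheses.

Theorem B contains [BJ1, Theorem 1.2], where the last term is the larger quantity $C|\log h|^{1/\min(p,2)}+C\varepsilon^2/h^2$. The statement printed there omits the constant in front of the $d_\varepsilon$ term, but its proof produces one. Some constant is needed: for $f\equiv2$, $n^0=0$ and a steady field $a$, one has $n_\varepsilon\to-2t\operatorname{div}a$.

### Previous proofs

Perthame and Dalibard [PD] proved compactness for a particular elliptic coupling between $a$ and $n$, using a rigidity theorem for the kinetic formulation.

For general $a$, the proof in [BJ1] reduces to bounding a commutator
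$$
\iint\nabla K(x-y)\cdot\big(a(x)-a(y)\big)\,|g(x)-g(y)|^2\,dx\,dy .
$$
For the compactness theorem, [BJ1] replaces $a_\varepsilon$ by its strong limit, freezes the gradient of the limit, and applies Calderón–Zygmund theory. The quantitative theorem needs a second, longer argument. It uses averages over curves, a Littlewood–Paley decomposition, oscillatory integrals and interpolation. In [BJ2] the same authors reworked the commutator estimate with Besov spaces and reduced its loss to $|\log h|^{1/2}$ for $1<p\le2$.

For linear transport by divergence-free fields, Eulerian estimates without loss are known. Léger [L] and Huysmans and Said [HS] use multilinear singular integrals, and Meyer and Seis [MS] use Littlewood–Paley theory. The simplest proof I know is by Bruè, Colombo, De Philippis and Johansson [BCDJ]. It combines the heat-flow interpolation formula of Ambrosio and Trevisan [AT], Hilbert's integral inequality, and the $L^q$ square function theorem. These papers do not treat (1). For (1) one must also bound the terms containing $\operatorname{div}a$ by the very quantity being propagated.

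### What is new

The new step is to use the resolvent kernel in this problem. It gives the exact identity (4) below, which has only two terms:

- $\operatorname{div}a$ times a variance, which is bounded pointwise by the oscillation being propagated;
- $\nabla a$ times a square, whose sum over scales needs only an $L^1$ bound (Plancherel) and a trivial $L^\infty$ bound.

This replaces all the harmonic analysis above, and one estimate gives both theorems. Sections 2 and 3 prove Theorem A. Section 4 changes kernels to obtain Theorem B.

Section 5 contains complements that these proofs do not need. In particular, if one allows the square function theorem, then $|\log h|^{1/p}$ in (2) can be replaced by $1$, as conjectured in [BJ1].

The outer scheme is that of [BJ1]: Kruzhkov's doubling of variables [K], a kernel of logarithmic mass, and a decomposition into level sets. The integration by parts is the classical Rellich, or stress-energy, identity, which also underlies [AT]. Hess-Childs, Rosenzweig and Serfaty [HRS] use it with superpositions of Bessel kernels to study Riesz modulated energies for Lipschitz fields.

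### Conventions

A *solution* of (1) is a bounded distributional solution in $C([0,T];L^1_{\rm loc})$ with $(1+|a|)|\nabla n|\in L^1_{\rm loc}((0,T)\times\mathbb R^N)$, or a bounded $L^1_{\rm loc}$ limit of such solutions for mollifications of $a$. This covers classical solutions and the usual construction. The regularity is used only to obtain Kato's inequality, from which [BJ1] also starts.

As in [BJ1], we use the standard bound
$$
\|n_\varepsilon(t)\|_1+\|n_\varepsilon(t)\|_\infty\le C . \tag{3}
$$
Its proof is recalled in the appendix. We assume neither $n_\varepsilon\ge0$ nor $f(0)=0$.

We write $\delta g=g(x)-g(y)$ and $L=\|f'\|_\infty$. Double integrals are over $(x,y)\in\mathbb R^{2N}$, and kernels in them are evaluated at $x-y$.

## 2. The commutator

Let $G_\tau$ be the heat kernel, and set
$$
B=\int_0^\infty e^{-\tau}G_\tau\,d\tau,\qquad B_s(x)=s^{-N}B(x/s).
$$
The function $B$ is positive and radial, with integral $1$. It lies in $W^{1,1}$, because $\|\nabla G_\tau\|_1=c\,\tau^{-1/2}$. Convolution with $B_s$ has Fourier multiplier $(1+s^2|k|^2)^{-1}$, so
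$$
u=B_s*g\quad\Longrightarrow\quad g=u-s^2\Delta u .
$$

**Lemma 1.** *Let $a\in W^{1,p}$ with $\operatorname{div}a\in L^\infty$. Let $g\in L^1\cap L^\infty$ and $u=B_s*g$. Then*
$$
\Big|\iint\nabla B_s\cdot\delta a\,|\delta g|^2\Big|\le2\|\operatorname{div}a\|_\infty\iint B_s|\delta g|^2+C_N\int|\nabla a|\,|s\nabla u|^2 .
$$

*Proof.* Let $I$ be the integral on the left. The kernel $\nabla B_s(x-y)\cdot\delta a$ is symmetric in $(x,y)$, and its integral in $y$ is $-B_s*\operatorname{div}a$. Expanding the square therefore gives
$$
I=-2\int\operatorname{div}a\;B_s*(g^2)-4\int g\,a\cdot\nabla u .
$$
Substitute $g=u-s^2\Delta u$ in the last integral and integrate by parts:
$$
\int g\,a\cdot\nabla u=-\frac12\int\operatorname{div}a\,\big(u^2+s^2|\nabla u|^2\big)+s^2\int\nabla a:\nabla u\otimes\nabla u .
$$
Hence
$$
I=-2\int\operatorname{div}a\,\big(B_s*(g^2)-u^2\big)-s^2\int\big(4\,\nabla a:\nabla u\otimes\nabla u-2\operatorname{div}a\,|\nabla u|^2\big). \tag{4}
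$$
The computation is valid for $g\in C_c^\infty$, since $u$ is then a Schwartz function. Both sides of (4) are continuous in $g\in L^{2p'}$, because $B_s\in W^{1,1}$. So (4) holds for our $g$.

Finally, $(B_s*(g^2)-u^2)(x)$ is the variance of $g$ under the probability measure $B_s(x-y)\,dy$. It therefore lies between $0$ and $\int B_s(x-y)|g(y)-g(x)|^2dy$. ∎

Now sum over scales. For $0<h\le1/2$, put
$$
K_h=\int_h^1B_s\,\frac{ds}s,\qquad \ell=\int K_h=|\log h|,\qquad Q_h(g)=\iint K_h|\delta g| .
$$

**Lemma 2.** *Let $a$ be as in Lemma 1, let $n\in L^1$ with $|n|\le M$, and set $F=\operatorname{sgn}(\delta n)\,\delta(f(n))$. Then*
$$
\Big|\iint\nabla K_h\cdot\delta a\,F\Big|\le2L\|\operatorname{div}a\|_\infty\,Q_h(n)+C_NL\,\|\nabla a\|_p\,\|n\|_1^{1/p'}(M\ell)^{1/p}.
$$

*Proof.* For $0<|\xi|<M$, let $\chi_\xi$ be the indicator of $\{n/\xi>1\}$. Apart from endpoints, $|\delta\chi_\xi|^2$ equals $1$ if $\xi$ lies between $n(x)$ and $n(y)$, and $0$ otherwise. Thus
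$$
F=\int f'(\xi)|\delta\chi_\xi|^2d\xi,\qquad|\delta n|=\int|\delta\chi_\xi|^2d\xi,\qquad\|n\|_1=\int\|\chi_\xi\|_2^2\,d\xi .
$$
Apply Lemma 1 to $\chi_\xi$ and integrate against $d\xi\,ds/s$. This gives the bound
$$
2L\|\operatorname{div}a\|_\infty Q_h(n)+C_NL\|\nabla a\|_p\|W\|_{p'},
\qquad W=\int_{-M}^M\int_h^1|s\nabla B_s*\chi_\xi|^2\,\frac{ds}s\,d\xi .
$$
Since $|s\nabla B_s*\chi_\xi|\le\|\nabla B\|_1$, we have $\|W\|_\infty\le C_NM\ell$. Plancherel's identity and
$$
\int_0^\infty\frac{s^2|k|^2}{(1+s^2|k|^2)^2}\,\frac{ds}s=\frac12\qquad(k\ne0)
$$
give $\|W\|_1\le\frac12\|n\|_1$. The lemma follows from $\|W\|_{p'}\le\|W\|_1^{1/p'}\|W\|_\infty^{1/p}$. ∎

## 3. Proof of Theorem A

We drop the index $\varepsilon$ where possible.

**Step 1: doubling of variables.** Let $P=\partial_t-\varepsilon^2\sum_i(\partial_{x_i}+\partial_{y_i})^2$. The mixed derivatives of $\delta n$ vanish, so (1) gives
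$$
P(\delta n)=-\delta\big(a\cdot\nabla f(n)+f(n)\operatorname{div}a\big).
$$
We use Kato's inequality $P|w|\le\operatorname{sgn}(w)Pw$. It holds whenever $w,Pw\in L^1_{\rm loc}$, as one sees by mollifying $w$ and approximating $|\cdot|$ by smooth convex functions. With $F$ as in Lemma 2,
$$
\nabla_xF=\operatorname{sgn}(\delta n)\nabla_xf(n(x)),\qquad\nabla_yF=-\operatorname{sgn}(\delta n)\nabla_yf(n(y)).
$$
Therefore
$$
\begin{aligned}
P|\delta n|+\operatorname{div}_x(a(x)F)+\operatorname{div}_y(a(y)F)
&\le F\operatorname{div}a(y)-\operatorname{sgn}(\delta n)f(n(y))\,\delta(\operatorname{div}a)\\
&\le C|\delta n|+C|\delta(\operatorname{div}a)| .
\end{aligned} \tag{5}
$$
The inequality between the outer terms passes to the limits allowed in the definition of a solution. By (H2), its right side is at most $C|\delta n|+C|\delta d|$.

**Step 2: Gronwall.** Test (5) against $K_h(x-y)$. The viscous term disappears, because $(\nabla_x+\nabla_y)K_h(x-y)=0$. We get
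$$
Q_h(n(t))\le Q_h(n^0)+\int_0^t\Big(\iint\nabla K_h\cdot\delta a\,F+CQ_h(n)+CQ_h(d)\Big)d\tau .
$$
To justify this, first test against $K(x-y)\theta(x/R)$, with $0\le K\in C_c^\infty$ and $\theta$ a cutoff. The terms with derivatives of $\theta$ are $O(1/R)$, since $a\in L^p$ and $n\in L^1\cap L^{p'}$. Let $R\to\infty$, and then let $K\to K_h$ in $W^{1,1}$.

Lemma 2, (3) and Gronwall's lemma now give
$$
Q_h(n(t))\le e^{Ct}\Big(Q_h(n^0)+C\int_0^tQ_h(d)\,d\tau+C\ell^{1/p}\Big). \tag{6}
$$

**Step 3: compactness.** We have
$$
\frac{Q_h(g)}\ell=\frac1\ell\int_h^1\Big(\int B(z)\,\|g(\cdot+sz)-g\|_1\,dz\Big)\frac{ds}s .
$$
On a compact subset of $L^1$, the inner integral is bounded and tends to $0$ uniformly as $s\to0$. So $Q_h(n^0_\varepsilon)=o(\ell)$ as $h\to0$, uniformly in $\varepsilon$. The same argument in $L^1_{t,x}$ gives $\int_0^TQ_h(d_\varepsilon)\,dt=o(\ell)$.

Put $m_\varepsilon^h=\ell^{-1}K_h*n_\varepsilon$. Since $p>1$, (6) yields
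$$
\sup_{\varepsilon,t}\|n_\varepsilon(t)-m^h_\varepsilon(t)\|_1\le\sup_{\varepsilon,t}\frac{Q_h(n_\varepsilon(t))}\ell\longrightarrow0\qquad(h\to0). \tag{7}
$$
For fixed $h$, the family $(m_\varepsilon^h)$ is bounded in $W^{1,p}((0,T)\times\mathbb R^N)$. Indeed $\|\nabla B_s\|_1\le C/h$ for $s\geq h$, and (1) gives
$$
\partial_t(B_s*n)=-\sum_i\partial_iB_s*(a_if(n))+\varepsilon^2s^{-2}(B_s*n-n).
$$
By Rellich's theorem, $(m^h_\varepsilon)$ is totally bounded in $L^1((0,T)\times\Omega)$ for every ball $\Omega$. By (7), so is $(n_\varepsilon)$. ∎

## 4. Proof of Theorem B

Let $\sigma=|S^{N-1}|$. Estimate (2) follows from (6), (3) and $\ell\ge\log2$, once we show that
$$
\big|[g]_h-\sigma Q_h(g)\big|\le C_N\|g\|_1 . \tag{8}
$$
Let $\omega(\rho)$ be the mean of $\|g(\cdot+z)-g\|_1$ over the sphere $|z|=\rho$, so that $0\le\omega\le2\|g\|_1$. Since both kernels are radial,
$$
Q_h(g)=\int B(z)\int_{h|z|}^{|z|}\omega(\rho)\,\frac{d\rho}\rho\,dz,
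\qquad
\frac{[g]_h}\sigma=\int_0^1\frac{\rho^{N-1}\omega(\rho)}{(\rho+h)^N}\,d\rho .
$$
Compare each with $\int_h^1\omega(\rho)\,d\rho/\rho$. The first differs from it by at most $4\|g\|_1\int B(z)\,\big|\log|z|\big|\,dz$, which is finite by the formula defining $B$. The second differs from it by at most $2(N+1)\|g\|_1$, because
$$
\int_0^h\frac{\rho^{N-1}\,d\rho}{(\rho+h)^N}\le1,\qquad0\le\frac1\rho-\frac{\rho^{N-1}}{(\rho+h)^N}\le\frac{Nh}{\rho^2}.
$$
This proves (8). ∎

## 5. Complements

### 5.1 The conjectured rate

**Proposition C.** *Estimate (2) holds with $1$ in place of $|\log h|^{1/p}$.*

*Proof.* Here, and only here, we follow [BCDJ] in using the classical square function theorem [S, Chapter I, §6]:
$$
\|Sg\|_q\le C_{N,q}\|g\|_q\quad(1<q<\infty),\qquad Sg=\Big(\int_0^\infty|\nabla G_\tau*g|^2d\tau\Big)^{1/2}.
$$
Since $B_s=\int_0^\infty e^{-\tau}G_{s^2\tau}\,d\tau$, Minkowski's inequality gives
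$$
\Big(\int_0^\infty|s\nabla B_s*g|^2\frac{ds}s\Big)^{1/2}\le Sg\int_0^\infty\frac{e^{-\tau}}{\sqrt{2\tau}}\,d\tau=\sqrt{\frac\pi2}\,Sg .
$$
So in Lemma 2,
$$
\|W\|_{p'}\le\frac\pi2\int_{-M}^M\|S\chi_\xi\|_{2p'}^2\,d\xi\le C\int_{-M}^M\|\chi_\xi\|_1^{1/p'}d\xi\le CM^{1/p}\|n\|_1^{1/p'} .
$$
This removes the factor $\ell^{1/p}$ from (6), and (8) concludes. ∎

### 5.2 Local hypotheses

**Proposition D.** *Theorem A remains true if the compactness in (H2) and (H3) is assumed only in $L^1_{\rm loc}$.*

*Proof.* The $L^\infty$ bound in (3) still holds. By (H1) and (H2), $\delta d$ is then uniformly bounded. For $0<\eta\le1$, put
$$
\zeta(x)=e^{-\eta\sqrt{1+|x|^2}},\qquad Z=\zeta(x)\zeta(y),\qquad Q_h^Z(g)=\iint K_hZ|\delta g| .
$$
Then $|\nabla\zeta|\le\eta\zeta$ and $|\Delta\zeta|\le C\zeta$. Only the constants written $C_\eta$ depend on $\eta$.

Test (5) against $K_hZ$. Using $|a|\le1+|a|^p$, the terms with derivatives of $Z$ are at most $CQ_h^Z(n)+C\eta\ell$.

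For an indicator $\chi$,
$$
Z|\delta\chi|^2=|\delta(\zeta\chi)|^2-\delta\zeta\;\delta(\zeta\chi),
$$
and the last term is at most $|\delta\zeta|$ in absolute value. Hölder's inequality and $\|g(\cdot+z)-g\|_q\le|z|\,\|\nabla g\|_q$ give
$$
\iint\big(B_s+|\nabla B_s|\,|\delta a|\big)|\delta\zeta|\le C_\eta s,
$$
which is integrable against $ds/s$ on $(0,1)$. So the proof of Lemma 2, with Lemma 1 applied to $\zeta\chi_\xi$, gives
$$
\Big|\iint Z\,\nabla K_h\cdot\delta a\,F\Big|\le CQ_h^Z(n)+C_\eta\ell^{1/p}.
$$
By Gronwall's lemma,
$$
\sup_tQ_h^Z(n(t))\le CQ_h^Z(n^0)+C\int_0^TQ_h^Z(d)\,dt+C\eta\ell+C_\eta\ell^{1/p}.
$$
The first two terms are $o(\ell)$ uniformly in $\varepsilon$. This follows as in Step 3 from local compactness, since $\delta n^0$ and $\delta d$ are bounded and $Z\le\zeta(x)\in L^1$.

Fix a ball $\Omega$. For small $\eta$ we have $Z\ge\frac12$ whenever $x\in\Omega$ and $|x-y|\le1$. Also $\int_{|z|>1}K_h\le C$. Hence
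$$
\limsup_{h\to0}\,\sup_{\varepsilon,t}\|n_\varepsilon(t)-m_\varepsilon^h(t)\|_{L^1(\Omega)}\le C\eta .
$$
Let $\eta\to0$ and apply Rellich's theorem on $(0,T)\times\Omega$ as before. ∎

**Remark.** Whenever (3) holds, for instance when $f(0)=0$, Theorem B needs neither compactness nor global integrability of $d_\varepsilon$. Indeed, $z\mapsto\|d(\cdot+z)-d\|_1$ is subadditive, so it is at most $C_N(1+|z|)[d]_h$. Use this bound in place of $2\|d\|_1$ in Step 2 and in Section 4. It gives $Q_h(d)\le C_N[d]_h$.

## Appendix: the standard bound (3)

Suppose $v\ge0$ is bounded and
$$
\partial_tv+\operatorname{div}(aq)-\varepsilon^2\Delta v\le Cv+H,\qquad|q|\le Lv,\quad0\le H\in L^1_{t,x}.
$$
Testing against the weight $\zeta$ of Section 5.2, and using $|a|\le1+|a|^p$, gives
$$
\frac d{dt}\int\zeta v\le C\int\zeta v+\|H(t)\|_1+\eta L\|v\|_\infty\|a\|_p^p .
$$
By Gronwall's lemma and $\eta\to0$, we get $\|v(t)\|_1\le C(\|v(0)\|_1+\|H\|_{L^1_{t,x}})$.

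By Kato's inequality, this applies with $H=0$ to
$$
v=\big(\pm n-\|n^0\|_\infty-t\|f\|_\infty\|\operatorname{div}a\|_\infty\big)_+ .
$$
Since $v(0)=0$, this proves the $L^\infty$ bound.

For $v=|n|$, Kato's inequality gives the right side $|f(0)|\,|\operatorname{div}a|$. This proves the $L^1$ bound when $f(0)=0$. In general, Duhamel's formula shows that $n(t)\in L^p$ for each fixed $\varepsilon$, because $af(n)\in L^\infty_tL^p_x$. Average the inequality $|\delta(\operatorname{div}a)|\le|\delta d|+C|\delta n|$ over $y$ in balls of radius tending to infinity. This gives $|\operatorname{div}a|\le|d|+C|n|$, so we may take $H=|f(0)|\,|d|$.
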